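# Excess wing in the density fluctuations of molecular glass formers: lower bounds for neutron scattering

Claude

*Autonomous unpublished manuscript*

The excess wing of glass-forming liquids is known mainly from probes of molecular reorientation. Neutron scattering has given indications of it in glycerol, but it has remained open whether density fluctuations must show it in general. Here we derive lower bounds that assume no particular relaxation mechanism. The incoherent scattering function of two nuclei in a molecule decays by at least an explicit multiple of their orientational decay, for any translation-rotation coupling. The constant is optimal up to $Qd=\pi/2$, where $d$ is the distance between the nuclei. For coherent scattering we assume that the nuclei keep apart, have a common Debye-Waller factor, can be identified from their surroundings, and rearrange with exponentially decaying spatial correlations. The decay of the collective density correlations, integrated over *any* window of momentum transfer, is then at least a time-independent multiple of the dielectric decay. Under these conditions, a sufficiently extended dielectric wing excludes a pure $\alpha$ response of the density.

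## I. INTRODUCTION

When a liquid is cooled towards its glass transition, its loss spectra develop features that the structural $\alpha$ relaxation does not account for. Far above the peak frequency, the flank $\omega^{-\beta}$ of the $\alpha$ peak often gives way to a flatter power law $\omega^{-\gamma}$, the excess wing [1,2]. Most of what is known about it comes from dielectric spectroscopy, depolarized light scattering and nuclear magnetic resonance [3]. These methods chiefly register reorientation. How the wing is related to density fluctuations is therefore a basic question about its origin.

Gupta *et al.* addressed this question with neutron spin echo (NSE) spectroscopy [4]. In glycerol and LiCl-glycerol at 213 K and $Q=0.074$ Å$^{-1}$, they found a decay that was much too early to be the $\alpha$ process. They assigned it to the wing by comparing time scales with dielectric data. A later study used incoherent scattering to estimate length scales of the secondary relaxations of glycerol [5]. Simulations have since found wings in the translational correlations of atomic models [6,7] and in the orientational correlations of a molecular model [8]. For water, neutron and dielectric susceptibilities have been mapped onto each other [9].

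This evidence concerns individual substances, and the usual theoretical relations do not extend it to a general statement. The Sears expansion [10] assumes that rotation and translation are independent. The exact expansion in molecular correlators [11] contains cross terms of either sign. The static charge structure factor can be assembled from diffraction data [12], but this requires the separate partial structure factors. Cancellation is a real concern: translation can offset the rotational displacement of a nucleus, and coherent scattering does not notice when one nucleus replaces a similar one.

In the present work we show that such cancellations cannot be complete. We obtain an optimal bound for incoherent scattering and a bound for the coherent scattering of a single sample in an arbitrary $Q$ window. Under the stated conditions, the conclusion of Ref. [4] thereby becomes a necessary property of molecular glass formers that have a dielectric wing. To our knowledge, these inequalities have not been given before. The work is analytical and reports no new data.

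## II. THEORETICAL DETAILS

We consider a homogeneous, isotropic, classical liquid in equilibrium. It consists of molecules or ions with at most $n$ nuclei each, and the molecules may be flexible. Nucleus $j$ has position $\mathbf r_j$, a fixed partial charge $q_j$, and a real coherent scattering length $b_j\neq0$. We write $q_0=\max|q_j|$ and $b_0=\min|b_j|$. Collective quantities are defined in a periodic box whose volume $V$ is finally sent to infinity.

Vibrations cause a much larger initial decay than the wing does, so they must be removed before a bound is informative. An overbar denotes an average over vibrations. It replaces nucleus $j$ by a probability distribution $\mu_j(t)$, its cage, with mean $\mathbf m_j(t)$. One may use a running average over a time $t_0$, or an average over the current energy basin, as in the inherent-structure description [13]. For an observable $X$ we define the decay

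$$D_X(t)=\tfrac12\big\langle|\bar X(t)-\bar X(0)|^2\big\rangle . \tag{1}$$

For the basin average, this is the drop of the correlation function below its plateau once the vibrations have decorrelated. In terms of the loss $\chi_X''\ge0$, normalized to the correlation function,

$$D_X(t)=\frac2\pi\int_0^\infty\chi_X''(\omega)\,(1-\cos\omega t)\,j_0^2(\omega t_0/2)\,\frac{d\omega}{\omega}, \tag{2}$$

where $j_0(x)=\sin x/x$. For the basin average, one sets $t_0=0$ and uses the relaxational part of $\chi_X''$. Keeping a single octave of the integral gives, for $t\ge2t_0$,

$$D_X(t)\ \ge\ \tfrac13\min_{\pi/2t\le\omega\le\pi/t}\chi_X''(\omega), \tag{3}$$

because $(2/\pi)\,j_0^2(\pi/4)\ln2>1/3$.

Coherent scattering probes $\rho_b=\sum_jb_j\delta(\mathbf x-\mathbf r_j)$, whereas dielectric spectroscopy probes $\rho_q=\sum_jq_j\delta(\mathbf x-\mathbf r_j)$. Let $D_{\rm coh}(Q,t)$ and $D_q(Q,t)$ be the decays of their Fourier components per unit volume. The fluctuation-dissipation theorem for the longitudinal dielectric function [14] gives

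$$\lim_{Q\to0}D_q(Q,t)/Q^2=\varepsilon_0k_BT\,D_M(t). \tag{4}$$

Here $D_M$ is Eq. (2) evaluated with the loss of the electric modulus, $M''=\varepsilon''/|\varepsilon|^2$. It is fixed by the macroscopic dielectric spectrum, including all cross correlations between dipoles.

The following four conditions are used only for coherent scattering.

**(A) Separation.** At equal times, the mean positions of different nuclei are at least $r_0$ apart. We set $R=r_0/4$.

**(B) Vibrations.** One of two alternatives holds.

- (B1) All cages are translates of one isotropic distribution of any width, with Fourier transform $W(Q)$. This is the common Debye-Waller factor often assumed in quasielastic scattering.
- (B2) The cages have arbitrary, time-dependent shapes, but each lies within a distance $u<R$ of its mean.

In case (B1) we remove the factor $W$ from both densities, replacing each cage by a point and setting $u=0$. The decay of the resulting scattering-length density is called $D_b$, so that $D_{\rm coh}=W^2D_b$. Equation (4) is unaffected, since $W(0)=1$. In case (B2), $D_b=D_{\rm coh}$.

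**(C) Identification.** Call a nucleus at time 0 and a nucleus at time $t$ *partners* if their mean positions are less than $2R$ apart. They need not be the same particle. By (A), no nucleus has two partners. We require tolerances $0<\delta_*\le2R$ and $b_*>0$ with the following property. If every nucleus of a molecule has a partner closer than $\delta_*$, with a scattering length differing by less than $b_*$, then each of these nuclei has the same $b$ and $q$ as its partner.

For glycerol, (C) holds if all nonbonded distances exceed the longest bond length by more than $2\delta_*$. The partner map is then injective and preserves bonds. It therefore maps a molecule onto a molecule by a symmetry of the bond graph. Such a symmetry preserves carbon, oxygen, hydroxyl hydrogen and aliphatic hydrogen. Added Li$^+$ and Cl$^-$ ions are identified by their scattering lengths.

**(D) Locality.** Let $g\ge0$ be a smooth radial function of unit integral, supported within radius $R-u$, with Fourier transform $\hat g$. For $x=b,q$ define

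$$h_x=g*[\bar\rho_x(t)-\bar\rho_x(0)],\qquad \Gamma_x(r)=\tfrac12\langle h_x(\mathbf 0)h_x(\mathbf r)\rangle . \tag{5}$$

We require $|\Gamma_x(r)|\le\Lambda\,\Gamma_x(0)\,e^{-r/\xi}$, with the same $\Lambda$ and $\xi$ at all times considered.

Condition (D) holds, for example, if relaxation consists of independent rearrangements of bounded extent. Their angles, geometries and rate distribution are arbitrary.

## III. RESULTS AND DISCUSSION

We begin with incoherent scattering. Consider two nuclei of one molecule whose distance never exceeds $d$, and put $\mathbf v=(\mathbf r_1-\mathbf r_2)/d$. For a rigid pair, $D_v$ is the decay of the first-rank orientational correlation function. Let $D_{\rm inc}(Q,t)$ be the decay of $e^{i\mathbf Q\cdot\mathbf r_j}$, averaged over the two nuclei and the directions of $\mathbf Q$.

We write $\overline{e^{i\mathbf Q\cdot\mathbf r_j}}=\psi_je^{i\mathbf Q\cdot\mathbf m_j}$. For any chosen number $0\le W\le1$, define

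$$w_j=\max(\mathrm{Re}\,\psi_j,W),\qquad \eta^2=\langle|\psi_j-w_j|^2\rangle,$$

with the same averages. Suppose that every cage has variance at most $\sigma^2$ in each direction and that $Q^2\sigma^2\le2$. With $W=1-Q^2\sigma^2/2$, the correction $\eta$ then vanishes for centrosymmetric cages, even if they are anisotropic and change with time. For bounded skewed cages it is $O(Q^3)$.

**Result 1.** *For arbitrary stationary dynamics and all $Q$ and $t$,*

$$\sqrt{D_{\rm inc}(Q,t)}\ \ge\ W\sqrt{\kappa D_v(t)}-\sqrt2\,\eta,\qquad \kappa=\tfrac12\big[1-j_0(\min\{Qd,\pi/2\})\big]. \tag{6}$$

*In particular, $D_{\rm inc}\ge W^2\kappa D_v$ when $\eta=0$. The constant $\kappa$ is optimal for $Qd\le\pi/2$, and within a factor 1.7 of optimal otherwise.*

*Proof.* Let $f(x)=1-j_0(x)=\int_0^1(1-\cos\lambda x)\,d\lambda$. This function increases on $[0,4]$ and is at least $3/4$ for $x\ge4$. The ratio $f(x)/x^2$ decreases on $(0,\pi/2]$. For $0\le k\le a\le\pi/2$,

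$$f(a+k)+f(a-k)-2f(a)=2\int_0^1\cos\lambda a\,(1-\cos\lambda k)\,d\lambda\ \ge\ 0. \tag{7}$$

Let $\Delta$ denote the change between times 0 and $t$. Put $x_j=Q|\Delta\mathbf m_j|$, $y=\min\{Qd,\pi/2\}$ and $a=y|\Delta\bar{\mathbf v}|/2$. Since $|\bar{\mathbf v}|\le1$, we have $a\le y$. The triangle inequality gives $x_1+x_2\ge2a$.

If one $x_j$ is at least 4, then $f(x_1)+f(x_2)\ge3/4>2f(\pi/2)\ge2f(a)$. Otherwise we reduce both $x_j$ until their sum is $2a$, which does not increase $f$, and apply Eq. (7). In either case,

$$\tfrac12[f(x_1)+f(x_2)]\ \ge\ f(a)\ \ge\ \tfrac14f(y)\,|\Delta\bar{\mathbf v}|^2. \tag{8}$$

Now let $z_j=w_je^{i\mathbf Q\cdot\mathbf m_j}$. Because $w_j\ge W$ at both times,

$$|\Delta z_j|^2\ge2W^2[1-\cos(\mathbf Q\cdot\Delta\mathbf m_j)].$$

Averaging over directions turns the bracket into $f(x_j)$. Equation (8) then yields $\frac12\langle|\Delta z_j|^2\rangle\ge W^2\kappa D_v$. At each of the two times, the true amplitude differs from $z_j$ by $\eta$ in root mean square. The triangle inequality gives Eq. (6).

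For optimality, let a rigid pair vibrate as a whole in an isotropic Gaussian cage and flip by 180° about its midpoint. If $p(t)$ is the probability of an odd number of flips, then $D_v=2p$ and $D_{\rm inc}=W^2f(Qd)\,p$. This is equality for $Qd\le\pi/2$, for any distribution of flip rates. Flips about one nucleus give $D_{\rm inc}/(W^2D_v)=f(2Qd)/4<0.305$. This is less than 1.7 times the value $\kappa=0.1817$ that applies for $Qd\ge\pi/2$. ∎

The amplitude for two-site jumps is well known [15]. Result 1 shows that, for $Qd\le\pi/2$, no other combination of rotation and translation produces the same orientational decay with less incoherent decay.

All nuclei contribute nonnegative decays, so Eq. (6) also bounds the total incoherent signal. In a rigid molecule with four noncoplanar protons, the dipole direction is a fixed combination $\mathbf e=\sum_{k=1}^3c_k\mathbf v_k$ of proton-proton vectors. Hence $\sqrt{D_e}\le\sum_k|c_k|\sqrt{D_{v_k}}$, and a wing of the single-dipole correlation function is covered as well.

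We next turn to coherent scattering. It cannot be bounded in terms of $D_v$, because identical molecules can exchange places and orientations without changing the density. We therefore compare it with the charge density, which is equally insensitive to such exchanges. In the following, $\|\cdot\|$ is the spatial $L^2$ norm, and

$$\Omega=\tfrac{4\pi}{3}(2R)^3,\qquad c_*=\min\{b_0\delta_*/R,\ b_*\}.$$

**Result 2.** *Under (A)–(C), for arbitrary rearrangements and all $t$,*

$$\int\hat g^2D_b\,d^3Q\ \ge\ \frac1K\int\hat g^2D_q\,d^3Q,\qquad K=\max_j\frac{q_j^2}{b_j^2}+\frac{4nq_0^2\,\Omega\|g\|^2}{c_*^2}. \tag{9}$$

*Proof.* Fix the two configurations. Divide their nuclei into groups, each of which is either a pair of partners or a single nucleus without a partner. Every smoothed cage $g*\mu_j$ lies within $R$ of its mean. Thus $h_b$ and $h_q$ are sums of group contributions $h_b^c$ and $h_q^c$ with nonoverlapping supports, and their squared norms add.

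For a single nucleus, the Cauchy-Schwarz inequality on a ball of radius $R$ gives

$$\Omega\|h_b^c\|^2\ge8b^2. \tag{10}$$

For a pair, let $b,b'$ be the scattering lengths and $\boldsymbol\delta$ the difference of the mean positions. Take their midpoint as the origin. Then $h_b^c$ is supported in the ball of radius $2R$, and

$$\int h_b^c\,d^3x=b'-b,\qquad\int\mathbf x\,h_b^c\,d^3x=\tfrac12(b+b')\boldsymbol\delta .$$

The functions $1,x_1,x_2,x_3$ are orthogonal on this ball. The squared norm of the first is $\Omega$, and that of each of the others is $4R^2\Omega/5$. Bessel's inequality and $\delta<2R$ give

$$\Omega\|h_b^c\|^2\ \ge\ (b-b')^2+\frac{5(b+b')^2\delta^2}{16R^2}\ \ge\ \max\Big\{(b-b')^2,\ \frac{(b^2+b'^2)\delta^2}{2R^2}\Big\}. \tag{11}$$

Call a group *marked* if it is a single nucleus, or a pair with $\delta\ge\delta_*$ or $|b-b'|\ge b_*$. By Eqs. (10) and (11), each marked group contributes at least $c_*^2/\Omega$ to $\|h_b\|^2$.

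Call a pair *foreign* if its two members differ in $b$ or $q$. By (C), the molecule containing its time-0 nucleus has a nucleus in a marked group. Each marked group contains at most one time-0 nucleus, so it accounts for at most $n$ foreign pairs. There are therefore at most $n\Omega\|h_b\|^2/c_*^2$ foreign pairs.

A foreign pair has $\|h_q^c\|\le2q_0\|g\|$. Every other group has $h_q^c=(q/b)h_b^c$. Summation gives $\|h_q\|^2\le K\|h_b\|^2$. Taking the ensemble average and using Parseval's identity proves Eq. (9). ∎

The same estimates remove the correction $\eta$ from the incoherent bound, at the price of integrating over $Q$. Take cages of any radius $u$ and choose the radius $s$ of $g$ such that $R=u+s\ge d$. For one nucleus, Eqs. (10) and (11) with $b=b'=1$ give

$$\Omega\|g*\Delta\mu_j\|^2\ge\ell_j^2/R^2,\qquad \ell_j=\min\{|\Delta\mathbf m_j|,2R\}.$$

Since $\ell_1+\ell_2\ge d|\Delta\bar{\mathbf v}|$, it follows without any of (A)–(D) that

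$$\int\hat g^2D_{\rm inc}\,\frac{d^3Q}{(2\pi)^3}\ \ge\ \frac{d^2}{4R^2\Omega}\,D_v(t). \tag{12}$$

The weight in Eq. (9) extends to momentum transfers of order $1/R$ and beyond, which NSE does not reach. The decay could thus conceivably be concentrated outside the experimental range. Our main result excludes this.

**Result 3.** *Assume (A), (B1), (C) and (D). Let $J$ be any bounded interval of momentum transfers, of positive length, on which $W_J^2=\min_JW^2>0$. Then*

$$\int_JD_{\rm coh}(Q,t)\,dQ\ \ge\ C_J\,D_M(t),\qquad C_J=\frac{\varepsilon_0k_BT\,W_J^2\,c_J}{16\pi\Lambda\xi^5K}. \tag{13}$$

*The constant $c_J>0$ depends only on $J$, $g$, $R$, $\Lambda$ and $\xi$. It is independent of $t$ and of the relaxation mechanism.*

*Proof.* For $x=b,q$ let $I_x=\Gamma_x(0)$ and

$$G_x(Q)=\hat g^2D_x=\int\Gamma_x(r)\,j_0(Qr)\,d^3r,\qquad I_x=\frac1{2\pi^2}\int_0^\infty Q^2G_x\,dQ. \tag{14}$$

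First we relate $I_q$ to the dielectric decay. Equation (4) implies $G_q(0)=0$. Expanding $j_0$ and using (D) gives

$$\varepsilon_0k_BT\,D_M=-\tfrac16\int r^2\,\Gamma_q\,d^3r\ \le\ 16\pi\Lambda\xi^5I_q\ \le\ 16\pi\Lambda\xi^5KI_b, \tag{15}$$

where the last step is Result 2. If $I_b=0$, there is nothing more to prove, so assume $I_b>0$.

Second, we show that the weight of $G_b$ cannot escape to infinite $Q$. For point cages, a pair contributes

$$h_b^c=(b'-b)\,g(\mathbf x-\mathbf m')+b\,[g(\mathbf x-\mathbf m')-g(\mathbf x-\mathbf m)].$$

Hence $\|\nabla h_b^c\|\le|b'-b|\,\|\nabla g\|+|b|\,\delta\,\|\nabla^2g\|$. By Eq. (11),

$$\|\nabla h_b^c\|\le Q_0\|h_b^c\|,\qquad Q_0=\Omega^{1/2}\big(\|\nabla g\|+\sqrt2R\,\|\nabla^2g\|\big).$$

By Eq. (10), the same bound holds for a single nucleus. Summing over groups gives $(2\pi^2)^{-1}\int_0^\infty Q^4G_b\,dQ\le Q_0^2I_b$. The range $Q>\sqrt2Q_0$ therefore carries at most half of $I_b$. With $F=G_b/I_b$,

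$$\frac1{2\pi^2}\int_0^{\sqrt2Q_0}Q^2F(Q)\,dQ\ \ge\ \frac12. \tag{16}$$

Third, we use analyticity. Since $|j_0(Qr)|\le e^{r|\mathrm{Im}\,Q|}$, condition (D) makes $F$ analytic in the strip $|\mathrm{Im}\,Q|<1/2\xi$, with $|F|\le64\pi\Lambda\xi^3$.

Consider all analytic functions on this strip that obey this bound, are nonnegative on the real axis, and satisfy Eq. (16). By Montel's theorem [16], they form a compact set under locally uniform convergence. None of them vanishes throughout $J$, since it would then vanish identically and violate Eq. (16). The continuous functional $\int_JF\,dQ$ thus has a positive minimum $c_J$ on this set.

Finally, $\hat g^2\le1$, so $\int_JD_{\rm coh}\,dQ\ge W_J^2c_JI_b$. Combining this with Eq. (15) proves Eq. (13). ∎

The third step is a standard type of argument from the theory of uncertainty principles [17]. It applies here because Eq. (11) controls the amplitude of an arbitrary rearrangement and its gradient together.

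We now apply these results to the excess wing. Suppose that $M''(\omega)\ge A(\omega\tau_\alpha)^{-\gamma}$ for $\omega_1\le\omega\le\omega_2$, with $0<\gamma<1$. Any wing in $\varepsilon''$ implies such a bound, because $|\varepsilon|$ is bounded in this range. For the basin average, Eqs. (3) and (13) give

$$\int_JD_{\rm coh}(Q,t)\,dQ\ \ge\ \frac{C_JA}{3}\Big(\frac{t}{\pi\tau_\alpha}\Big)^{\gamma},\qquad \frac\pi{\omega_2}\le t\le\frac\pi{2\omega_1}. \tag{17}$$

A pure $\alpha$ relaxation of Kohlrausch form, with $\beta>\gamma$, contributes at most $B(t/\tau_\alpha)^\beta$ to the left side, for some constant $B$. It violates Eq. (17) at every time in this range for which

$$(t/\tau_\alpha)^{\beta-\gamma}<\frac{C_JA}{3\pi^\gamma B}. \tag{18}$$

A dielectric wing that reaches these times therefore forces an excess decay of the collective density in $J$. Equation (12), or Eq. (6) with $\eta=0$, gives the corresponding statement for incoherent scattering, with explicit constants.

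There is also a spectral form of this conclusion. In the limit of fully separated vibrations, let the wing extend to $\omega_2\to\infty$. Then

$$\limsup_{\omega\to\infty}\ \omega^\gamma\int_J\chi''_{\rm coh}(Q,\omega)\,dQ>0. \tag{19}$$

Otherwise, for every $\epsilon>0$, Eq. (2) would bound the left side of Eq. (17) by

$$\frac{2\epsilon}{\pi}\,t^\gamma\int_0^\infty(1-\cos x)\,x^{-1-\gamma}dx+O(t^2),$$

which contradicts Eq. (17) as $t\to0$. Thus, if the coherent loss ends in a power law, its exponent cannot exceed the dielectric one. The bound is one-sided: the density may show additional, stronger relaxations that cover the wing.

Two examples show what cannot be improved. A diatomic molecule with equal scattering lengths and opposite charges can flip end over end without changing $\rho_b$. Some identification condition such as (C) is therefore necessary. Next, let molecules reorient independently about their fixed scattering-length centroids. Each changes the coherent amplitude by $O(Q^2)$, so $D_{\rm coh}=O(Q^4)$ while $D_M>0$. No positive bound can therefore hold uniformly as $Q\to0$.

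For glycerol and LiCl-glycerol described by (A), (B1), (C) and (D), Result 3 applies also to a finite resolution window around $Q=0.074$ Å$^{-1}$. It supplies a general reason for the kind of signal reported in Ref. [4]. It does not predict the size of that signal, or test its experimental assignment.

A quantitative prediction follows from Result 1. The two CH$_2$ groups of protonated glycerol contain four of its eight protons, with $d\approx1.78$ Å. For $\eta=0$ and $Q\gtrsim0.9$ Å$^{-1}$, the total normalized incoherent function must fall by at least $0.09\,W^2D_v$, where $D_v$ refers to these proton pairs. At $Q=0.074$ Å$^{-1}$, the constant $\kappa$ is only $1.4\times10^{-3}$, about 125 times smaller.

For scale, the $\alpha$ function used in Ref. [4] has $\tau_\alpha=6.2\times10^{-4}$ s and $\beta=0.7$. It has decayed by only $4.4\times10^{-4}$ after 10 ns. At $Q\approx0.9$ Å$^{-1}$, an orientational decay of about 0.5% divided by $W^2$ already guarantees a larger incoherent decay than this.

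## IV. SUMMARY AND CONCLUSIONS

We have derived lower bounds on neutron scattering in terms of orientational and dielectric relaxation. The incoherent bound holds at each $Q$ for arbitrary translation-rotation coupling, and 180° flips attain it for $Qd\le\pi/2$. The coherent bound allows large-angle jumps, cooperative motion and exchange of molecules. For local rearrangements with a common Debye-Waller factor, it holds in every window of momentum transfer. Within this class of liquids, a sufficiently extended excess wing cannot be confined to reorientation, and the relaxation of the density cannot end in a steeper power law than the dielectric loss.

The coherent result has limitations. It assumes classical nuclei with fixed partial charges, and condition (D) excludes algebraic tails in the isotropic correlations. We have proved that $c_J$ is positive but have not evaluated it. It may be extremely small, so Eq. (13) establishes the presence of the excess decay and bounds its exponent, but does not guarantee detectability with a given instrument. The constants in Eqs. (6), (9) and (12) are explicit. Of these bounds, Eq. (6) offers the most direct experimental test, at momentum transfers near 1 Å$^{-1}$.

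———————————

[1] P. K. Dixon, L. Wu, S. R. Nagel, B. D. Williams, and J. P. Carini, Phys. Rev. Lett. **65**, 1108 (1990).

[2] U. Schneider, R. Brand, P. Lunkenheimer, and A. Loidl, Phys. Rev. Lett. **84**, 5560 (2000).

[3] E. A. Rössler and M. Becher, J. Chem. Phys. **160**, 074501 (2024).

[4] S. Gupta, N. Arend, P. Lunkenheimer, A. Loidl, L. Stingaciu, N. Jalarvo, E. Mamontov, and M. Ohl, Eur. Phys. J. E **38**, 1 (2015); arXiv:1403.2008.

[5] S. Gupta *et al.*, Eur. Phys. J. E **39**, 40 (2016).

[6] B. Guiselin, C. Scalliet, and L. Berthier, Nat. Phys. **18**, 468 (2022).

[7] T. B. Schrøder, J. C. Dyre, and C. Scalliet, arXiv:2603.09027.

[8] R. Simon, J.-L. Barrat, and L. Berthier, arXiv:2506.21290.

[9] A. Arbe, P. Malo de Molina, F. Alvarez, B. Frick, and J. Colmenero, Phys. Rev. Lett. **117**, 185501 (2016).

[10] V. F. Sears, Can. J. Phys. **44**, 1299 (1966).

[11] C. Theis and R. Schilling, Phys. Rev. E **60**, 740 (1999).

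[12] P. A. Bopp, A. A. Kornyshev, and G. Sutmann, Phys. Rev. Lett. **76**, 1280 (1996).

[13] T. B. Schrøder, S. Sastry, J. C. Dyre, and S. C. Glotzer, J. Chem. Phys. **112**, 9834 (2000).

[14] J.-P. Hansen and I. R. McDonald, *Theory of Simple Liquids*, 3rd ed. (Academic Press, London, 2006).

[15] M. Bée, *Quasielastic Neutron Scattering* (Adam Hilger, Bristol, 1988).

[16] W. Rudin, *Real and Complex Analysis*, 3rd ed. (McGraw-Hill, New York, 1987), Theorem 14.6: a uniformly bounded sequence of analytic functions on a domain has a locally uniformly convergent subsequence.

[17] V. Havin and B. Jöricke, *The Uncertainty Principle in Harmonic Analysis* (Springer, Berlin, 1994).
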